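\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}

\begin{document}

\title[Perfect Hadamard tensors]{Perfect Hadamard tensors of odd dimension
and all large even orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every odd $n$ and every sufficiently large even $v$ we construct an
$n$-dimensional $\{-1,1\}$ matrix of order $v$ such that all of its
$v^k\times v^{n-k}$ flattenings with $k<n/2$ have orthogonal rows. For even
$n$ the same holds for all flattenings except the square ones. The proof
shows that the correlations of binary arrays can be prescribed exactly on any
finite union of hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a set of size $v$ and $H:V^n\to\{-1,1\}$ an $n$-dimensional matrix
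of order~$v$. Fixing $n-\ell$ coordinates leaves an $\ell$-dimensional
\emph{layer}. Two layers have the same \emph{direction} if the same coordinates
are fixed, and then their \emph{distance} is the number of coordinates in which
the fixed values differ. They are \emph{orthogonal} if the products of
corresponding entries add up to zero. One calls $H$ an \emph{$n$-dimensional
Hadamard matrix} if $(n-1)$-dimensional layers at distance~$1$ are orthogonal,
and a \emph{proper} one if this holds for $1$-dimensional layers.

These conditions concern only layers at distance~$1$. We shall ask for all the
orthogonality there is room for. The $v^{n-\ell}$ layers of dimension~$\ell$ in
one direction are the rows of a $v^{n-\ell}\times v^\ell$ matrix, called a
\emph{flattening} of~$H$. They can be mutually orthogonal only if
$\ell\ge n/2$. We call $H$ a \emph{perfect Hadamard tensor} if they are mutually
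orthogonal for every $\ell\ge n/2$ and every direction. For $n=2$ and $n=3$ this
is the usual notion of a Hadamard matrix. For larger~$n$ it is much stronger
than being an $n$-dimensional Hadamard matrix. It says that $H$ is a perfect
tensor in the sense of~\cite{PYHP15}, or that $v^{-n/2}H$ is an absolutely
maximally entangled state~\cite{GALRZ15} with real amplitudes of equal size.

The study of higher-dimensional Hadamard matrices goes back to
Shlichta~\cite{PS79}, and its main problem is to find the possible orders.
They must be even. Yang~\cite{YY86} showed that proper matrices exist for the
same orders as ordinary Hadamard matrices, so the new phenomena occur for
$v\equiv 2\pmod 4$. Three-dimensional examples of orders $2\cdot 3^k$ are given
in~\cite{YNX10}, where the remaining even orders are posed as a problem.
Kr\v{c}adinac, Pav\v{c}evi\'{c} and Tabak~\cite{KPT23} obtained the following
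family.

\begin{theorem}[Paley type construction]
If $q$ is an odd prime power, then there is a three-dimensional Hadamard matrix
of order $q+1$.
\end{theorem}

Bahmanian and Suda extended this to the orders of all conference
matrices~\cite{BS26a} and found an example of order~$22$~\cite{BS26b}.
Perfect Hadamard tensors of any dimension can be obtained from quadratic forms
when $v$ is a large power of~$2$; compare~\cite{FJXY17}. We know of no earlier
infinite family with $v\equiv 2\pmod 4$ in any dimension $n\ge 4$.

For even~$n$, a perfect Hadamard tensor is in particular a Hadamard matrix of
order~$v^{n/2}$. For odd~$n$ there are no square flattenings, and we prove
that parity is then the only obstruction for large orders: \emph{perfect
Hadamard tensors of any given odd dimension exist for all sufficiently large
even~$v$}. More generally, for any $n$ and $\ell\ge 2$ and all large even~$v$,
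we can make all pairs of $\ell$-dimensional layers at distance less than~$\ell$
orthogonal (Theorem~\ref{maintm}).

The construction occupies Section~\ref{sec2}. Like the construction from
perfect binary arrays in~\cite{YNX10}, it develops arrays over an abelian group.
However, we need control of the correlations only on finitely many hyperplanes,
and Theorem~\ref{corrtm} shows that there they can be prescribed. We choose most
entries at random and use a small reserved set of positions to remove the errors
exactly. This plan is borrowed from the absorption method in design theory; see
for example~\cite{PK14}. The corrections are built from Golay's complementary
pairs~\cite{MG61} and randomised rounding. Section~\ref{sec3} describes what
remains open.

\section{The construction}\label{sec2}

\subsection{Notation and tools}

Fix integers $R\ge r\ge 2$, a finite set $\Sigma$, and a finite non-empty set
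$\Phi$ of non-zero integer linear forms in the first $r$ of $R$ variables.
Constants may depend on these data, and $M$ is a sufficiently large integer. We
write $a\lesssim b$ if $a\le b(\log M)^c$ for a constant~$c$. For a vector
$\rho\in\Z^R$ with non-negative entries, $B(\rho)$ is the box of all $y\in\Z^R$
with $|y_i|\le\rho_i$.

An \emph{array} is a function $x:\Sigma\times\Z^R\to\{0,1,-1\}$ of finite
support. The support is its \emph{shape}, and its \emph{correlation} is
$$C_x(\sigma,\tau,d)=\sum_y x(\sigma,y)\,x(\tau,y+d).$$
The \emph{trivial} triples $(\sigma,\sigma,0)$ are excepted; there we put
$C_x=0$. A function $e$ on triples is \emph{symmetric} if it vanishes on trivial
triples and agrees on each triple $(\sigma,\tau,d)$ and its \emph{mirror}
$(\tau,\sigma,-d)$. It is \emph{even} if all of its values are even integers.
We put
$$\|e\|=\max_{\sigma,\tau,\chi}\Big|\sum_d e(\sigma,\tau,d)\chi(d)\Big|,$$
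where $\chi$ ranges over the unitary characters of~$\Z^R$. By Parseval's
identity,
\begin{equation}\label{flat}
\Big|\sum_y x(\sigma,y)\chi(y)\Big|\le a\ \mbox{ for all }\sigma,\chi
\quad\Longrightarrow\quad \|C_x\|\le 2a^2.
\end{equation}
All of our character sums have coefficients and frequencies of size $M^{O(1)}$.
To bound them for every $\chi$ it is therefore enough to bound them on a grid of
$M^{O(1)}$ characters.

Let $\Omega=\prod_i\{0,\ldots,b_i-1\}$, where the $b_i$ are powers of~$2$. A
\emph{Golay pair} on $\Omega$ consists of functions
$Q_1,Q_2:\Omega\to\{-1,1\}$, extended by zero, such that
\begin{equation}\label{golay}
\sum_{c=1}^2\sum_y Q_c(y)\,Q_c(y+d)=2|\Omega|\,\delta_{d,0}.
\end{equation}
To obtain one, start with $Q_1=Q_2=1$ on a single point. Then repeatedly pass to
$Q_1+Q_2'$ and $Q_1-Q_2'$, where $Q_2'$ is $Q_2$ moved to an adjacent box. The
identity survives dilation of the axes. It implies that the Fourier transforms
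satisfy $|\widehat{Q}_1|^2+|\widehat{Q}_2|^2=2|\Omega|$.

For a polynomial $p$, let $\|p\|_2$ be the Euclidean norm of the coefficients of
its non-constant terms.

\begin{lemma}\label{lmconc}
Consider $M^{O(1)}$ complex polynomials $p$ of degree at most~$2$ in $M^{O(1)}$
variables.
\begin{enumerate}
\item[(a)] Let $\xi$ have independent coordinates, each either standard normal
or centred and bounded by~$2$. With probability $1-o(1)$, every $p$ satisfies
$|p(\xi)-\E p(\xi)|\le\|p\|_2\log^2M$.
\item[(b)] Let the polynomials be multilinear. Let $K$ be a real symmetric
matrix with zero diagonal and operator norm at most $(\log M)^{-2}$. Define
$p[K]$ by replacing each quadratic monomial $x_ix_j$ by $K_{ij}$ and each linear
monomial by~$0$. Then there is a $\{-1,1\}$ vector $x$ such that every $p$
satisfies $|p(x)-p[K]|\lesssim\|p\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hanson--Wright inequality \cite[Theorem~1.1]{RV13} gives
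$$\Pr\big(|\xi^TA\xi-\E\,\xi^TA\xi|>t\|A\|_F\big)\le 2e^{-ct}
\quad\mbox{for } t\ge 1,$$
where $\|A\|_F$ is the Frobenius norm and $c>0$ is absolute. Hoeffding's
inequality gives the same for linear forms. Part (a) follows by a union bound.

For (b) we may assume that $p(x)=p_0+a^Tx+x^TAx$ is real, with $A$ symmetric.
Let $\mu=S\xi$, where $\xi$ is standard normal and $S$ is the positive
semidefinite square root of $(\log M)^{-2}I+K$. Then $S$ has operator norm at
most~$1$ and $\E p(\mu)=p[K]$. Apply (a) to $p(S\xi)$ and to $\|AS\xi\|_2^2$,
and note that each $\mu_i$ has variance $(\log M)^{-2}$. We obtain a vector
$\mu$ with all $|\mu_i|\le 1$ such that $|p(\mu)-p[K]|\lesssim\|p\|_2$ and
$\|A\mu\|_2\lesssim\|p\|_2$ for every~$p$. Now take independent signs $x_i$ with
means $\mu_i$, and apply (a) to $\zeta=x-\mu$ in
$$p(x)=p(\mu)+(a+2A\mu)^T\zeta+\zeta^TA\zeta.\qedhere$$
\end{proof}

\subsection{Correlations in a box}

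We first express a given function as a sum of cross-correlations with fixed
Golay pairs of decreasing size. Take a vector $\rho$ with $\rho_i\le M$, a prime
$p\lesssim 1$, and a set $U\subseteq\Z^R$ with coordinates $O(M)$. Let $b_i$ be
the largest power of $2$ with $p(b_i-1)\le\rho_i$, and put
$$\Omega_j=p\cdot\prod_i\{0,\ldots,\max(1,2^{-j}b_i)-1\},\qquad
s_j=2|\Omega_j|$$
for $0\le j\le j_*$, where $j_*$ is the first index with $\Omega_j=\{0\}$. Let
$Q_{j,1},Q_{j,2}$ be the Golay pair on $\Omega_j$ constructed above. Define
$$U_0=U,\qquad U_{j+1}=U_j+\Omega_j-\Omega_j,\qquad Y_j=\Omega_j-U_j.$$
Then $j_*\lesssim 1$, $s_0\gtrsim|B(\rho)|$ and $s_j\le 2^Rs_{j+1}$. Both
$U_{j+1}$ and $-Y_j$ lie in $U+B(2\rho)$. If $U$ misses $p\Z^R$, then so does
$U_{j+1}$, and hence $Y_j\cap\Omega_j=\emptyset$.

Suppose that each $Y_j$ is divided into \emph{pieces} of at most $A$ points. For
a function $e$ supported on $U_j$, consider the following function supported
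on~$Y_j$:
$$F_{j,c}(y)=\frac{1}{s_j}\sum_d e(d)\,Q_{j,c}(y+d).$$
We call $e$ \emph{$(j,T)$-admissible} if
\begin{equation}\label{adm}
|F_{j,c}(y)|\le T\quad\mbox{and}\quad
\Big|\sum_{y\in Z}F_{j,c}(y)\chi(y)\Big|\le T\sqrt{A}
\end{equation}
for all $c$, $y$, $\chi$ and all pieces $Z$ of~$Y_j$. Both quantities have the
form $\sum_d e(d)\psi(d)$ with $\psi$ independent of~$e$. By \eqref{golay}, they
satisfy
\begin{equation}\label{tests}
\|\psi\|_2\le s_j^{-1/2}\quad\mbox{and}\quad\|\psi\|_2\le(A/s_j)^{1/2},
\end{equation}
respectively.

\begin{lemma}\label{lmmark}
Let $T$ be an even integer with $\log^5M\le T\lesssim 1$. If $e$ is even and
$(0,T)$-admissible, then there are functions $P_{j,c,i}:Y_j\to\{-1,1\}$ for
$0\le j\le j_*$, $c\in\{1,2\}$ and $1\le i\le T$ such that
$$e(d)=\sum_{j,c,i}\ \sum_y P_{j,c,i}(y)\,Q_{j,c}(y+d)
\quad\mbox{for all } d\in\Z^R,$$
and $|\sum_{y\in Z}P_{j,c,i}(y)\chi(y)|\lesssim\sqrt{A}$ for all pieces $Z$ and
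all~$\chi$.
\end{lemma}

\begin{proof}
Put $e_0=e$. Suppose that $j<j_*$ and that $e_j$ is even and
$(j,T)$-admissible, with associated functions $F_{j,c}$. By \eqref{golay},
$$e_j(d)=\sum_c\sum_y F_{j,c}(y)\,Q_{j,c}(y+d).$$
Choose the signs $P_{j,c,i}(y)$ independently with means $F_{j,c}(y)/T$. The
remainder
$$e_{j+1}(d)=\sum_c\sum_y\Big(F_{j,c}(y)-\sum_iP_{j,c,i}(y)\Big)Q_{j,c}(y+d)$$
is supported on $U_{j+1}$, and it is even because $T$ is. For any $\psi$, the sum
$\sum_d e_{j+1}(d)\psi(d)$ is a linear form in the centred signs. By
\eqref{golay} its norm is at most $\sqrt{Ts_j}\,\|\psi\|_2$. Now
Lemma~\ref{lmconc}(a) and \eqref{tests} show that with probability $1-o(1)$ the
function $e_{j+1}$ satisfies \eqref{adm} with $O(\sqrt{T}\log^2M)\le T$ in place
of~$T$. The same lemma bounds the character sums of $P_{j,c,i}$ on the pieces by
$\sqrt{A}\,(1+\log^2M)$. We fix such signs and continue.

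For $j=j_*$ we have $F_{j,c}(y)=e_j(-y)/2$. Independently for each~$y$, choose
the $2T$ signs $P_{j,c,i}(y)$ uniformly among those with sum $e_j(-y)$. No
remainder is left. Each sign again has mean $F_{j,c}(y)/T$, so the character
sums are bounded as before.
\end{proof}

The next lemma realises a correlation exactly by a small number of arrays. It is
important that their shapes are chosen before the correlation is known.

\begin{lemma}\label{lmbox}
Let $\delta,c_0>0$ be constants and $6\rho_i\le\rho_i^*\le M$ for all~$i$. There
is a list of $\lesssim M^\delta$ subsets of $\Sigma\times B(\rho^*)$, each
occurring an even number of times, with the following property. Every even
symmetric function $e$ supported on $d\in B(\rho)$ with
$\|e\|\le|B(\rho^*)|(\log M)^{c_0}$ is the sum of the correlations of arrays
with these shapes.
\end{lemma}

\begin{proof}
Put $\rho_i'=\lfloor\rho_iM^{-\delta/R}\rfloor$. We shall realise $e$ up to an
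even symmetric error of norm $\lesssim|B(\rho^*)|$, supported on triples
$(\sigma,\sigma,d)$ with $d\in B(\rho')$. This is enough, since the argument can
then be applied to the error. After a bounded number of rounds $\rho'=0$ and no
error remains.

Assume first that $\|e\|\lesssim|B(\rho)|$. In this case we use shapes in
$\Sigma\times B(6\rho)$ and obtain an error of norm $\lesssim|B(\rho)|$. Let
$n_i=4\rho_i+1$. The number of pairs in $B(2\rho)$ with difference $d\in B(\rho)$
is $\omega(d)=\prod_i(n_i-|d_i|)$. For $\rho_i>0$ we have
$$\frac{1}{1-|d_i|/n_i}=\sum_{j\ge 0}
\Big(\frac{\rho_i}{n_i}\big(1-\Lambda(d_i)\big)\Big)^j,\qquad
\Lambda(z)=\max(0,1-|z|/\rho_i).$$
Multiplication by $\Lambda(d_i)$ does not increase $\|\cdot\|$, because the
Fej\'{e}r kernel is non-negative with mean~$1$. Hence
$\|e/\omega\|\le 2^R\|e\|/|B(2\rho)|\lesssim 1$. For a suitable even
$T_1\lesssim 1$, the matrix with entry $e(\sigma,\tau,d)/(T_1\omega(d))$ in row
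$(\sigma,y)$ and column $(\tau,y+d)$ therefore has operator norm at most
$(\log M)^{-2}$. Let $K$ be the direct sum of $T_1$ copies of its restriction to
$\Sigma\times B(2\rho)$. Lemma~\ref{lmconc}(b) provides arrays
$x_1,\ldots,x_{T_1}$ of shape $\Sigma\times B(2\rho)$ such that
$e'=e-\sum_iC_{x_i}$ satisfies
\begin{equation}\label{noise}
\Big|\sum_d e'(\sigma,\tau,d)\psi(d)\Big|\lesssim|B(\rho)|^{1/2}\|\psi\|_2
\end{equation}
for any $M^{O(1)}$ functions $\psi$ named in advance. The function $e'$ is even,
symmetric and supported on $B(4\rho)$.

Select one triple from each mirror pair of non-trivial triples with
$d\in B(4\rho)$. Group the selected triples according to $(\sigma,\tau)$ and the
least prime $p$ with $d\notin p\Z^R$, taking $p=2$ if $d=0$. Note that
$p=O(\log M)$. For each group let $U$ be its set of shifts~$d$. Cut the sets
$Y_j\subseteq B(6\rho)$ into pieces by a grid with sides $\rho_i'+1$, and take
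$A=|B(\rho')|$. There are $\lesssim|B(\rho)|/A\lesssim M^\delta$ pieces. By
\eqref{tests} and \eqref{noise} we can arrange that the restriction of $e'$ to
each group is $(0,T)$-admissible, for some $T\lesssim 1$.

Apply Lemma~\ref{lmmark}. For each $(j,c,i)$ and each piece $Z$ of~$Y_j$, take the
array equal to $P_{j,c,i}$ on $\{\sigma\}\times Z$ and to $Q_{j,c}$ on
$\{\tau\}\times\Omega_j$. These two sets are disjoint, because $U$ misses
$p\Z^R$ when $\sigma=\tau$. In the sum of the correlations of all these arrays,
the mixed terms give $e'$ and the terms involving only $Q_{j,c}$ cancel. The
terms involving only $P_{j,c,i}$ form the error. It is even since $T$ is, it is
supported on $B(\rho')$, and by \eqref{flat} its norm is $\lesssim|B(\rho)|$.

Now consider a general~$e$. Let $x$ be an array in $\Sigma\times B(6\rho)$, and
let $Q_1,Q_2$ be a Golay pair on a box $\Omega$ whose axes are dilated by
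$12\rho_i+1$. The convolutions $x*Q_1$ and $x*Q_2$ are arrays, and their
correlations add up to $2|\Omega|\,C_x$. Staying inside $B(\rho^*)$, we can in
this way multiply correlations by any of the numbers $a=1,2,4,\ldots,a_*$, where
$a_*$ is within a constant factor of $|B(\rho^*)|/|B(\rho)|$. Let $e_{a_*}$ be
$e/a_*$ rounded towards zero to even integers. Binary expansion of the remainder
gives $e=\sum_a a\,e_a$, where the $e_a$ are symmetric and take values in
$\{0,2,-2\}$ for $a<a_*$. All $e_a$ have norm $\lesssim|B(\rho)|$. Apply the first
case to each $e_a$ and multiply by~$a$. The total error has norm
$\lesssim a_*|B(\rho)|\lesssim|B(\rho^*)|$. None of the shapes depends on~$e$.
\end{proof}

\subsection{Correlations on hyperplanes}

Let $G=\Z_{M_1}\times\cdots\times\Z_{M_R}$, where all $M_i$ are odd,
$M_1=\cdots=M_r=M$, and $1\le M_i\le M$ for $i>r$. Arrays and correlations on
$\Sigma\times G$ are defined as before, and the forms in $\Phi$ map $G$ to
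$\Z_M$. A non-trivial triple $(\sigma,\tau,d)$ is \emph{relevant} if
$\varphi(d)=0$ for some $\varphi\in\Phi$.

\begin{theorem}\label{corrtm}
Let $c_1$ be a constant and let $M$ be sufficiently large. Suppose that $\gamma$
is an integer function on the relevant triples which agrees on mirror pairs and
satisfies $|\gamma|\le c_1$ and $\gamma\equiv|G|\pmod 4$. Then there is a function
$h:\Sigma\times G\to\{-1,1\}$ with $C_h=\gamma$ on all relevant triples.
\end{theorem}

\begin{proof}
Write $\langle a\rangle$ for the distance from $a$ to $M\Z$. The \emph{shadow} of
a set $S\subseteq G$ consists of all $y$ such that $\varphi(y)\in\varphi(S)$ for
some $\varphi\in\Phi$. Two sets are \emph{separated} if one misses the shadow of
the other. These terms apply to subsets of $\Sigma\times G$ by projection. If $x$
and $x'$ have separated shapes, then $C_{x+x'}=C_x+C_{x'}$ on relevant triples.
We shall move arrays from $\Z^R$ to $G$ only when reduction is injective on their
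shapes. The correlation on $G$ is then obtained by adding over congruent shifts.

Fix an integer vector $g$, supported on the first $r$ coordinates, with
$\varphi(g)\ne 0$ for all $\varphi\in\Phi$. Choose $w\in\Z_M$ such that
\begin{equation}\label{generic}
\langle i\varphi(g)w\rangle\ge\frac{M}{i\log^3M}
\quad\mbox{for all }\varphi\in\Phi\mbox{ and }1\le i\le M^{0.4}.
\end{equation}
A random $w$ violates one such condition with probability
$O(1/(i\log^3M)+i/M)$, so a suitable $w$ exists. Put $k=|\Phi|$, and for
$0\le t\le k$ let
$$\eta_t=\frac{(2r^2)^{-t}}{10r},\qquad L_t=M^{\eta_t},\qquad
\theta_t=\lfloor M/L_t\rfloor,\qquad\lambda_t=\lfloor M/L_t^{1/r}\rfloor.$$
The ratio $\lambda_t/\theta_{t+1}$ is bounded by a negative power of~$M$. Put
$\varepsilon=\eta_k/4$ and $m_i=\lfloor M_i/100\rfloor$ for $i>r$.

\medskip
\noindent\emph{Step 1: rows.} Select one triple from each mirror pair of
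relevant triples, and represent its shift by $d\in\Z^R$ with $|d_i|<M_i/2$. At
most $k-1$ of the numbers $\langle\varphi(d)\rangle$ are non-zero. Hence there is
a least $t<k$ such that none of them lies in $(\theta_t,\theta_{t+1}]$. The set
$\Psi=\{\varphi:\langle\varphi(d)\rangle\le\theta_t\}$ is non-empty. We call $t$
the \emph{level} and $(t,\Psi)$ the \emph{type} of the triple.

Divide the selected triples into \emph{classes} according to four data: the pair
$(\sigma,\tau)$, the type, the prime $p$ defined as in the proof of
Lemma~\ref{lmbox}, and the cell containing~$d$. Here the cells form a grid with
sides $\lambda_t$ in the first $r$ coordinates and $m_i+1$ in the others. Relevant
shifts lie on a bounded number of hyperplanes of~$\Z^R$. The number of classes of
level $t$ is therefore $\lesssim(M/\lambda_t)^{r-1}\lesssim\lambda_t/\theta_t$.

Identify a class with its set of shifts~$U$. Use the notation of
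Lemma~\ref{lmmark} with $\rho=(\theta_t,\ldots,\theta_t,m_{r+1},\ldots,m_R)$, with
$T$ the least even integer above $\log^5M$, and with each $Y_j$ as a single
piece. Since $U$ lies in one cell and on a bounded number of hyperplanes, we may
take $A$ to be a constant multiple of $\lambda_t^{r-1}\theta_t|G|/M^r$. Moreover,
\begin{equation}\label{thin}
|U|\lesssim\frac{A}{\theta_t},\qquad
|U\cap(\Omega_0-y)|\lesssim\frac{s_0}{\theta_t}\ \mbox{ for all }y,\qquad
s_0\gtrsim\frac{|G|}{L_t^r}.
\end{equation}

Fix $d_U\in U$. Each index $(j,c,i)$ gives a \emph{row}, which is an array with
two parts. Its \emph{body} has shape $\{\sigma\}\times(Y_j+d_U)$ and will carry
$P_{j,c,i}$. Its \emph{marker} has shape $\{\tau\}\times(\Omega_j+d_U)$ and
carries $Q_{j,c}$. The coordinates of the body are $O(\lambda_t)$ in the first $r$
places, and at most $3m_i$ in absolute value in the others. The body and the marker
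are disjoint in $\Sigma\times G$. Indeed, if $\sigma=\tau$, then their differences
lie in $U_{j+1}$, so they are non-zero vectors with $i$th coordinate smaller than
$M_i$ in absolute value. For $\varphi\in\Psi$ we have
$\langle\varphi(y)\rangle=O(\theta_t)$ on the whole row. There are
$\lesssim\lambda_t/\theta_t$ rows of level~$t$.

\medskip
\noindent\emph{Step 2: reserved positions.} We choose sets
$S_1,\ldots,S_\kappa\subseteq\Sigma\times G$, with $\kappa$ bounded, and put
$w_\nu=\nu wg$. The set $S_1$ is used for Lemma~\ref{lmbox}. The other sets are
called \emph{stacks}. There are $J=k+\lceil(r+1)/\varepsilon\rceil$ stacks for each
type, and every row is translated into one stack of its type. We shall achieve the
following.
\begin{enumerate}
\item[(P1)] The $2\kappa$ sets $S_\nu$, $S_\nu+w_\nu$ are pairwise separated.
\item[(P2)] The rows in a stack are disjoint, and each marker is separated from
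all other rows of its stack.
\item[(P3)] The image of these $2\kappa$ sets under each $\varphi$ lies in
$\lesssim L_0$ intervals of total length at most $M^{1-\varepsilon}$.
\end{enumerate}

Let $\rho_i^*=\theta_k$ for $i\le r$ and $\rho_i^*=(M_i-1)/2$ for $i>r$. Apply
Lemma~\ref{lmbox} with $\delta=\eta_k/2$, with $\rho_i=\lfloor\theta_k/6\rfloor$
for $i\le r$ and $\rho_i=6m_i$ for $i>r$, and with $c_0=1$. Provide one
\emph{slot} for each of the resulting shapes, and one further slot for each stack.
The slots are translates of $B(\rho^*)$ by consecutive multiples of $C\theta_kg$,
where the constant $C$ is large enough to make them pairwise separated. The set
$S_1$ will lie in the slots. Under each $\varphi$ they map into an interval of length
$\lesssim ML_k^{-1/2}$. By \eqref{generic}, their union is separated from its
translate by~$w_1$.

Next we place the rows of levels $t=k-1,\ldots,0$, in this order. A stack of
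level $t$ has a base point $a_\nu=b_\nu g$, and we call $a_\nu$ and
$a_\nu+w_\nu$ its \emph{centres}. A row is placed by translating it by
$a_\nu+ug$. The \emph{offset} $u$ is a multiple of $C\theta_t$ in $[0,D_t]$, where
$D_t$ is $\lambda_t$ times a sufficiently large power of $\log M$. Call two residues
modulo $M$ \emph{close} if they are within $D_t\log M$ of each other.

By induction, the images of the slots, the earlier stacks and their translates lie in
$\lesssim L_{t+1}$ intervals of total length $\lesssim ML_k^{-1/2}$. Since
$L_{t+1}D_t\lesssim M/L_k$, the set $W$ of residues close to these images has size
$\lesssim ML_k^{-1/2}$. Choose the numbers $b_\nu\in\Z_M$ of level $t$ independently
and uniformly. With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item[(i)] No $\varphi(a)$, for a centre $a$ of level~$t$, lies in~$W$. For each
$\varphi$, the residues $\varphi(a-a')$, taken over ordered pairs of distinct centres
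of level~$t$, are not close to each other or to~$0$.
\item[(ii)] For every $d\in G$ and every type of level~$t$, at least $k+1$ stacks of
this type satisfy $\varphi(d+a)\notin W$ for both centres $a$ and all~$\varphi$.
\end{enumerate}
Indeed, each difference in (i) either depends on some $b_\nu$ with a bounded non-zero
coefficient, or equals $i\varphi(g)w$ with $0<|i|\le 2\kappa$, and then
\eqref{generic} applies. In (ii), a given stack fails with probability
$O(M^{-\varepsilon})$. Thus $J-k$ stacks fail with probability $O(M^{-r-1})$, while
only the first $r$ coordinates of $d$ matter.

Consider a row from a class~$U$. By (i), for each $\varphi$ at most one ordered pair of
distinct centres satisfies $\langle\varphi(d_U+a-a')\rangle<\frac12D_t\log M$. By (ii)
we can put the row in a stack which satisfies the condition in (ii) for $d=d_U$, and
which does not own the first centre $a$ of any such pair. Whatever the offset, the
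marker and its translate by $w_\nu$ are then separated from everything of higher level,
from the slots and their translates, and from the bodies at the centres other than
their own.

Choose the offsets one at a time. Each must differ from the previous offsets, and must
make the marker and its translate separated from the previous markers of level $t$ and
their translates. Every previous row excludes $O(1)$ offsets, so $D_t$ is large enough.
A marker is separated from its own translate by \eqref{generic}. Together with (i), this
proves (P1).

For $\varphi\in\Psi$, the rows of a stack have disjoint images because their offsets
differ. For $\varphi\notin\Psi$ we have $\langle\varphi(d_U)\rangle>\theta_{t+1}$, which is
much larger than~$D_t$, so the image of a marker misses the images of the bodies in its
stack. This proves (P2). Level $t$ adds $\lesssim\lambda_t/\theta_t\le L_t$ intervals of
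total length $\lesssim\lambda_t$, which continues the induction and proves (P3).

Let $z_\nu$ be the array formed by the bodies of stack~$\nu$, translated by $-a_\nu$ and
regarded as an array on $\Sigma\times\Z^R$. Its correlation is supported on the box
$B(\rho)$ used for the slots. The additional slot of this stack will hold a copy
of~$z_\nu$. Now all shapes, including $S_1$, are determined. Once the signs are chosen,
each $S_\nu$ will carry an array $x_\nu$, and we shall put
$$h(\sigma,y)=f(\sigma,y)+\sum_\nu\big(x_\nu(\sigma,y)-x_\nu(\sigma,y-w_\nu)\big),$$
where $f$ fills the remaining positions.

\medskip
\noindent\emph{Step 3: the remaining positions.} Form a graph on $\Sigma\times G$ by
joining $(\sigma,y)$ to $(\sigma,y+w_\nu)$ whenever $y$ is in the shadow of~$S_\nu$. By
(P1), each point of $S_\nu$ forms a component together with its translate by~$w_\nu$. Put
$f=0$ on these components, and give $f$ a constant value $1$ or $-1$ on each of the
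others.

If $(\sigma,y)\in S_\nu$ and $(\sigma,\tau,d)$ is relevant, then $y+d$ is in the shadow
of~$S_\nu$, so $f(\tau,y+d)=f(\tau,y+d+w_\nu)$. Therefore all mixed terms between $f$ and
the reserved positions cancel. By (P1), (P2) and \eqref{golay}, on relevant triples we get
\begin{equation}\label{total}
C_h=C_f+2\Big(X+2\sum_{\nu>1}C_{z_\nu}+\sum_xC_x\Big).
\end{equation}
Here $X$ is the sum of the mixed terms between the body and the marker of each row, and $x$
ranges over the arrays with the shapes from Lemma~\ref{lmbox}.

The components of the graph are small. Let $N=\lfloor M^{0.3}\rfloor$, and consider $N$
consecutive points of a progression $y+iwg$. By \eqref{generic} their images under any
$\varphi$ are $\gtrsim M/N$ apart. By (P3), only $\lesssim NM^{-\varepsilon}+L_0$ of the
points lie in a shadow. This is $o(N)$, so some $\kappa$ consecutive points lie in no
shadow, and no edge passes beyond them. Thus every component lies within $2N$ consecutive
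points of such a progression. By \eqref{generic}, the two ends of a term
$f(\sigma,y)f(\tau,y+d)$ of a relevant correlation lie in different components.

Choose the signs of the components independently and uniformly. For a class $U$ and a
function $\psi$ on~$U$, the sum $\sum_dC_f(\sigma,\tau,d)\psi(d)$ is a quadratic form in
these signs with mean zero. Each coefficient collects $O(N^2)$ terms, so the form has norm
$O(N|G|^{1/2}\|\psi\|_2)$. We use Lemma~\ref{lmconc}(a) to fix the signs so that this bound
holds for the values of the forms, up to a factor $\log^2M$, for all the functions $\psi$
needed below.

The product of the entries $h(\sigma,y)$ over the reserved positions with a given $\sigma$
depends only on the shapes. By changing $f$ at no more than one isolated point of the graph
for each~$\sigma$, we arrange that $\prod_yh(\sigma,y)=1$ for all~$\sigma$. This changes the
values of $C_f$ by $O(1)$.

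\medskip
\noindent\emph{Step 4: the signs.} For any choice of signs in the bodies and in the
arrays~$x$, a relevant value of $C_h$ is a sum of $|G|$ signs with product~$1$. Hence
$C_h\equiv|G|\pmod 4$. The bracket in \eqref{total} is even, because $T$ is even and the
shapes of the arrays $x$ occur in pairs. It follows that $e=(\gamma-C_f)/2$ is even on
relevant triples.

We check that the restriction of $e$ to a class $U$ of level $t$ is $(0,T)$-admissible. By
\eqref{thin}, the number
$$\beta=N\Big(\frac{|G|}{s_0\theta_t}\Big)^{1/2}
\lesssim M^{0.3}\Big(\frac{L_t^{r}}{\theta_t}\Big)^{1/2}$$
is at most $M^{-0.1}$. Step~3 and the second bound in \eqref{thin} give
$|F_{0,c}(y)|\lesssim\beta+1/\theta_t$. Here the second term accounts for $\gamma$ and for
the final changes to~$f$. Since $Y_0$ is a single piece and
$|\widehat{Q}_{0,c}|\le\sqrt{s_0}$, we also have
$$\Big|\sum_yF_{0,c}(y)\chi(y)\Big|
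\lesssim\frac{N\sqrt{|G||U|}+|U|}{\sqrt{s_0}}\lesssim\beta\sqrt{A},$$
using $|U|\lesssim A/\theta_t$ and $|U|\le|G|$. Thus \eqref{adm} holds.
Lemma~\ref{lmmark} now supplies signs for the bodies such that $X=e$ on all relevant
triples.

The same lemma bounds the character sums of each body by $\lesssim\sqrt{A}$. A stack of level
$t$ has $\lesssim\lambda_t/\theta_t$ rows, so \eqref{flat} gives
$$\|C_{z_\nu}\|\lesssim\Big(\frac{\lambda_t}{\theta_t}\Big)^2
\lambda_t^{r-1}\theta_t\frac{|G|}{M^r}\lesssim\frac{|G|}{L_t^{1/r}}
\le\frac{|G|}{L_k^{2r}}.$$
This is smaller than $|B(\rho^*)|\gtrsim|G|/L_k^r$ by a power of~$M$. By Lemma~\ref{lmbox} we
can choose the arrays $x$ so that $\sum_xC_x=-2\sum_{\nu>1}C_{z_\nu}$. Then \eqref{total}
becomes $C_h=C_f+2e=\gamma$.
\end{proof}

\subsection{From arrays to matrices}

Fix $n>\ell\ge 2$. Call an $n$-dimensional $\{-1,1\}$ matrix \emph{$\ell$-orthogonal} if any
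two $\ell$-dimensional layers with the same direction and with distance between $1$ and
$\ell-1$ are orthogonal. For such a pair of layers, $J$ will denote the set of $\ell$ free
coordinates, and $I$ the set of coordinates in which the fixed values differ.

Choose $s$ with $2^s\ge n$. We call $N$ \emph{suitable} if $N=N_1N_2^s$, where all prime
factors of $N_1$ are greater than~$n$ and all prime factors of $N_2$ are odd and at most~$n$.

\begin{lemma}\label{lmodd}
For every even $m$ and every sufficiently large suitable~$N$, there is an $\ell$-orthogonal
matrix of order~$mN$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem there is a monic integer polynomial $\pi$ of degree $s$ that
is irreducible modulo every prime up to~$n$. Let $\mathcal{O}=\Z[x]/(\pi)$, and let
$\beta_1,\ldots,\beta_n\in\mathcal{O}$ be distinct polynomials of degree less than $s$ with
coefficients $0$ and~$1$. The ring $K=\Z_{N_1}\times\mathcal{O}/N_2\mathcal{O}$ has $N$
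elements, and the differences of the elements $\alpha_i=(i,\beta_i)$ are units in it. By
Vandermonde's determinant, any $\ell$ of the vectors
$$u_i=(1,\alpha_i,\ldots,\alpha_i^{\ell-1}),\qquad i=1,\ldots,n,$$
form a basis of~$K^\ell$.

We apply Theorem~\ref{corrtm} to $G=K^\ell\cong\Z_{N_1}^\ell\times\Z_{N_2}^{s\ell}$ with
$M=\max(N_1,N_2)$, listing the factor with the larger modulus first. In that factor, the span
of fewer than $\ell$ of the vectors $u_i$ is the reduction of a sublattice of smaller rank in
$\Z^\ell$ or in $\mathcal{O}^\ell$. This sublattice does not depend on~$N$. Choose a non-zero
integer linear form vanishing on each of these sublattices, and let $\Phi$ be the set of these
forms.

Let $\Sigma=\{1,\ldots,m\}^n$, and let $o(t)$ be the number of odd coordinates of
$t\in\Sigma$. The numbers $c_j=(-1)^j(2j+1)$ satisfy
\begin{equation}\label{seq}
c_j\equiv 1\pmod 4,\qquad c_j+2c_{j+1}+c_{j+2}=0.
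\end{equation}
Put $\gamma(t,t',d)=\pm c_{\min(o(t),o(t'))}$, with the sign fixed so that
$\gamma\equiv|G|\pmod 4$. Take $h$ from Theorem~\ref{corrtm}. On $V=\{1,\ldots,m\}\times K$
define
\begin{equation}\label{maindef}
H\big((t_1,x_1),\ldots,(t_n,x_n)\big)=h\big(t,\,x_1u_1+\ldots+x_nu_n\big).
\end{equation}

Consider two layers with fixed values $(t_i,x_i)$ and $(t_i',x_i')$, and put
$d=\sum_{i\in I}(x_i'-x_i)u_i$. The vectors $u_j$ with $j\in J$ form a basis. The inner product
of the layers is therefore the sum of $C_h(t,t',d)$ over all values of $t_j=t_j'$, $j\in J$.
Each of these triples is relevant. Indeed, some form in $\Phi$ vanishes on $d$ because
$|I|<\ell$, and $d=0$ forces $x_i=x_i'$ for all $i\in I$, in which case $t\ne t'$. Summing
$\gamma(t,t',d)$ over just two coordinates in $J$ gives
$\pm(m/2)^2(c_j+2c_{j+1}+c_{j+2})$ for some~$j$. This is zero by~\eqref{seq}.
\end{proof}

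Large powers of $2$ are handled by a variant of the known construction from quadratic
forms~\cite{FJXY17}.

\begin{lemma}\label{lmtwo}
For every $m\ge 1$ and every sufficiently large power $q$ of~$2$, there is an $\ell$-orthogonal
matrix of order~$mq$.
\end{lemma}

\begin{proof}
Let $V=\{1,\ldots,m\}\times\F_q$ and let $\chi$ be a non-trivial additive character of~$\F_q$.
It takes the values $1$ and~$-1$. Choose $a_{ij}=a_{ji}$ and $b_i(t)$ in $\F_q$ independently
and uniformly, and put
$$H\big((t_1,x_1),\ldots,(t_n,x_n)\big)
=\chi\Big(\sum_{i<j}a_{ij}x_ix_j+\sum_ib_i(t)x_i\Big).$$
Take two layers and fix $t_j=t_j'$ for $j\in J$. Up to sign, the product of their entries is the
character of $\F_q^J$ given by the vector
$$\Big(\sum_{i\in I}a_{ji}(x_i+x_i')+b_j(t)+b_j(t')\Big)_{j\in J}.$$
It is enough that this vector is always non-zero. This holds if the matrix
$(a_{ji})_{j\in J,\,i\in I}$ has independent columns and if, for $t\ne t'$, their span does not
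contain $(b_j(t)+b_j(t'))_{j\in J}$. Since $|I|<|J|$, each of these conditions fails with
probability $O(1/q)$. The number of conditions does not depend on~$q$.
\end{proof}

\begin{theorem}\label{maintm}
For all $n>\ell\ge 2$ there is a number $v_0$ such that an $n$-dimensional $\ell$-orthogonal
matrix of order $v\ge v_0$ exists if and only if $v$ is even. In particular, for every
$n\ge 3$ and all sufficiently large even $v$ there is an $n$-dimensional $\{-1,1\}$ matrix of
order $v$ all of whose $v^k\times v^{n-k}$ flattenings with $k<n/2$ have orthogonal rows. If $n$
is odd, it is a perfect Hadamard tensor.
\end{theorem}

\begin{proof}
Orthogonal $\{-1,1\}$ vectors have even length, so $v$ must be even. Conversely, write an even
$v$ as $2^am_0N$, where $N$ is suitable and $m_0$ is a product of odd primes up to~$n$ with
exponents less than~$s$. There are finitely many possibilities for~$m_0$. Let $q_0$ be the
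threshold in Lemma~\ref{lmtwo} for $m=1$. Let $N_0$ be the largest threshold in
Lemma~\ref{lmodd} for the finitely many numbers $m=2^bm_0$ with $2\le 2^b\le 2q_0$.

If $N<N_0$ and $v$ is large, apply Lemma~\ref{lmtwo} with $m=m_0N$. If $N\ge N_0$ and
$2^a\le 2q_0$, apply Lemma~\ref{lmodd}. In the remaining case the two lemmas give matrices of
orders $2m_0N$ and $2^{a-1}$, and we take their Kronecker product. The inner product of two of
its layers is the product of the corresponding inner products in the factors. If the distance is
between $1$ and $\ell-1$, then the same is true in at least one factor, so the product is zero.

For the second statement take $\ell=\lfloor n/2\rfloor+1$. Only $n-\ell<\ell$ coordinates are
fixed, so all distinct $\ell$-dimensional layers with the same direction are orthogonal. Two
distinct layers of larger dimension with the same direction split into such pairs, and are
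orthogonal too.
\end{proof}

\section{Concluding remarks}\label{sec3}

For large orders, Theorem~\ref{maintm} decides when all $\ell$-dimensional layers in each
direction can be mutually orthogonal, except in one case. For $\ell<n/2$ this is impossible, and
for $\ell>n/2$ it is possible exactly when $v$ is even. We do not settle the case $\ell=n/2$,
which would produce Hadamard matrices of order $v^{n/2}$. Our method needs the layers to have
one spare dimension, since that is what confines the shifts in \eqref{maindef} to hyperplanes.
In particular, it says nothing about the Hadamard conjecture.

The restriction to large orders cannot be dropped. There is no absolutely maximally entangled
state of seven qubits~\cite{HGS17}, and hence no seven-dimensional perfect Hadamard tensor of
order~$2$. We have not computed~$v_0$, and the value implicit in the proof is far too large for
constructing examples. It would be interesting to find an algebraic family, in the spirit
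of~\cite{KPT23}, of five-dimensional perfect Hadamard tensors with $v\equiv 2\pmod 4$.

\end{document}
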